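\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bfseries Remark}
\newtheorem{definition}[theorem]{\bfseries Definition}
\newtheorem{examples}[theorem]{\bfseries Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\IMG}{\operatorname{IMG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

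\begin{document}
\title[Self-coverings and irreversible algebraic dynamical systems]{On self-coverings and the rigidity of irreversible algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the iterated monodromy group of every self-covering of a finite complex is linear over $\Q$. No expansion or regularity is assumed. This leads to a version of Gromov's theorem on expanding maps which involves no metric: if the images of the fundamental group under the iterates have finite intersection, then the fundamental group is virtually nilpotent or contains a non-abelian free group. In particular, the question of Nekrashevych and Pete on strongly scale-invariant groups has an affirmative answer for self-coverings of compact manifolds with amenable fundamental group. We also answer it affirmatively for all torsion-free solvable groups. For the C*-algebras of minimal irreversible algebraic dynamical systems arising from self-coverings, we deduce that simplicity and exactness are each equivalent to virtual nilpotency of the group.
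\end{abstract}

\maketitle

\section*{Introduction}
\noindent Let $\varphi$ be an injective endomorphism of a countable group $G$ whose image has finite index. Together with the left regular representation, the isometry of $\ell^2(G)$ induced by $\varphi$ generates a C*-algebra, which was studied by Ilan Hirshberg in \cite{Hir} and, for abelian $G$, by Joachim Cuntz and Anatoly Vershik in \cite{CV}. Nicolai Stammeier extended the construction to families of commuting, independent endomorphisms, called irreversible algebraic dynamical systems, see \cite{Sta}. The resulting algebras are UCT Kirchberg algebras under two hypotheses. The first is an amenability condition. The second is minimality, which for a single endomorphism means that
\[I_\varphi := \bigcap_{k \geq 0} \varphi^k(G)\]
is trivial. This theory is set up for arbitrary groups. However, in those examples of \cite{Sta} where $G$ is finitely generated and the indices are finite, $G$ is virtually abelian. One would like to know which groups and endomorphisms the theory actually covers.

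The same problem has an older source in geometry. An expanding map of a closed Riemannian manifold is a self-covering, and the induced endomorphism $\varphi$ of the fundamental group has trivial $I_\varphi$. Building on work of Michael Shub and John Franks, Mikhail Gromov proved that the fundamental group is then virtually nilpotent, see \cite{Shu,Fra,Gro}. Volodymyr Nekrashevych and G\'abor Pete asked whether finiteness of $I_\varphi$ alone forces a finitely generated group $G$ to be virtually nilpotent, see \cite[Question 1.1]{NP}. They call groups admitting such an endomorphism \emph{strongly scale-invariant}.

Affirmative answers have been obtained under two kinds of hypotheses. The first kind restricts the subgroups $\varphi^k(G)$. Wouter van Limbeek treated self-coverings of closed manifolds all of whose iterates are regular in \cite{vL1}, and endomorphisms for which all $\varphi^k(G)$ are normal in \cite{vL2}. With Steven Hurder and Olga Lukina, he extended this to the case of finite discriminant, see \cite{HLvL}. The second kind restricts the group. Jonas Der\'e settled the case of virtually polycyclic groups in \cite{Der}, and Der\'e and Mark Pengitore that of virtually solvable groups of finite abelian ranks in \cite{DP}.

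In this paper, we consider arbitrary self-coverings $f$ of a connected finite complex $X$, for instance of a compact manifold. Let $\varphi$ be the induced endomorphism of $G = \pi_1(X)$. The quotient of $G$ that acts faithfully on the fibres of the iterates of $f$ is the \emph{iterated monodromy group} $\IMG(\varphi)$. For branched coverings, iterated monodromy groups can be far from linear and may even have intermediate growth, see \cite{Nek}. Without branching, the situation turns out to be rigid. Our main results are the following.
\begin{enumerate}[(A)]
\item \emph{The group $\IMG(\varphi)$ embeds into $\GL_r(\Q)$ for some $r$, in such a way that $\varphi$ becomes conjugation by a rational matrix}, see Theorem~\ref{thm:linear}.
\item \emph{If $I_\varphi$ is finite and $G$ has no non-abelian free subgroup, then $G$ is virtually nilpotent}, see Theorem~\ref{thm:nilpotent}.
\item \emph{Every finitely generated, torsion-free, solvable, strongly scale-invariant group is virtually nilpotent}, see Theorem~\ref{thm:solvable}.
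\end{enumerate}
The complex $X$ need not be aspherical, and (B) applies to all amenable fundamental groups. Statements (A) and (B) also hold for every injective endomorphism with image of finite index of a group of type FP. In (C), there is no complex and no assumption on ranks.

Section~1 introduces finite models, which are the algebraic counterpart of self-coverings. In Section~2, we recall the structure of the subgroup $N$ of the profinite completion of $G$ that is contracted by $\varphi$. This rests on results of Colin Reid \cite{Rei} and of Helge Gl\"ockner and George Willis \cite{GW}, and their use for the present problem goes back to \cite{vL2,HLvL}. The group $N$ is built from a torsion group and from unipotent $\ell$-adic groups.

The key step is taken in Section~3. We show that $N$ acts trivially on the completed cohomology of $X$, see Proposition~\ref{prop:trivial}. This makes it possible to apply William Browder's exponent argument for free actions of finite groups \cite{Bro} inside the profinite completion. It follows that $N$ is torsion-free, and a related argument bounds the dimensions of its $\ell$-adic factors by the dimension of $X$, see Theorem~\ref{thm:torsion-free}. In Section~4, we deform the resulting $\ell$-adic representations of $G$ to rational ones while keeping control of their kernels, which proves (A). Section~5 contains the proofs of (B) and (C). In Section~6, we return to C*-algebras and show that, for minimal systems with a finite model, the amenability hypothesis of \cite{Sta} holds precisely if $G$ is virtually nilpotent. An elementary specialisation lemma is proved in the appendix.

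We have not been able to remove the hypothesis on free subgroups from (B). In that generality, (A) reduces the problem to subgroups of $\GL_r(\Q)$, see Remark~\ref{rem:open}.

\section{Renormalisations and finite models}
\noindent In this section, we fix our terminology and describe the class of endomorphisms to which the main results apply. Throughout the paper, $G$ is a finitely generated group and $\ell$ denotes a prime.

\begin{definition}
Following \cite{HLvL}, a \emph{renormalisation} of $G$ is an injective endomorphism $\varphi$ with $1 < [G:\varphi(G)] < \infty$. We let $K_\varphi$ be the largest normal subgroup of $G$ contained in $I_\varphi = \bigcap_{k \geq 0}\varphi^k(G)$. The \emph{iterated monodromy group} of $\varphi$ is $\IMG(\varphi) := G/K_\varphi$.
\end{definition}

\noindent Thus $K_\varphi$ is the kernel of the action of $G$ on $\varprojlim G/\varphi^k(G)$.

\begin{remark}\label{rem:Gi}
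For $i \geq 1$, let $G_i$ be the intersection of all subgroups of $G$ of index at most $i$. As $G$ is finitely generated, $G_i$ is a normal subgroup of finite index. Taking preimages does not increase the index, so $\varphi(G_i) \subset G_i$ for every endomorphism $\varphi$. In particular, a renormalisation of $G$ restricts to a renormalisation of $G_i$. Every subgroup of finite index contains some $G_i$.
\end{remark}

\begin{definition}
A \emph{finite model of dimension $n$} for a renormalisation $\varphi$ of $G$ consists of
\begin{enumerate}[(a)]
\item a chain complex $C$ of finitely generated projective left $\Z G$-modules in degrees $0,\dots,n$ such that $H_0(C)$ is the trivial module $\Z$, and
\item a chain map $F: C \longrightarrow C$ which induces an isomorphism on homology and satisfies $F(gx) = \varphi(g)F(x)$ for all $g \in G$ and $x \in C$.
\end{enumerate}
\end{definition}

\begin{examples}\label{ex:models}~
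\begin{enumerate}[(a)]
\item Let $X$ be a connected finite CW complex of dimension $n$. By a \emph{self-covering} of $X$ we mean a map $f:X \longrightarrow X$ which is the composition of a homotopy equivalence $X \longrightarrow X'$ with a covering $X' \longrightarrow X$ of finite degree greater than one. This includes genuine covering maps. The notion is homotopy invariant, so it applies to compact manifolds, and we may take $f$ to be cellular.

Let $G = \pi_1(X)$ act on the universal cover $\widetilde{X}$. Any lift $\tilde{f}$ of $f$ is a homotopy equivalence of $\widetilde{X}$, and it satisfies $\tilde{f}(gx) = \varphi(g)\tilde{f}(x)$ for a renormalisation $\varphi$ of $G$. We say that $\varphi$ is \emph{induced} by $f$. The cellular chain complex of $\widetilde{X}$, with $F = \tilde{f}_*$, is a finite model of dimension $n$. Changing the lift replaces each $\varphi^k(G)$ by a conjugate, so $\IMG(\varphi)$ depends only on $f$.

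\item Suppose that $G$ is of type FP, that is, $\Z$ has a finite resolution $C$ by finitely generated projective $\Z G$-modules. If $\varphi$ is any renormalisation, then $C$ with $G$ acting through $\varphi$ is another resolution of $\Z$. A comparison map $F$ between the two turns $C$ into a finite model for $\varphi$.
\end{enumerate}
\end{examples}

\noindent The next examples, which are of the kind considered in \cite{NP}, show what can be expected of iterated monodromy groups.

\begin{examples}\label{ex:img}~
\begin{enumerate}[(a)]
\item Let $X$ be a bundle of tori $\mathbb{R}^d/\Z^d$ over a closed manifold, with linear monodromy group $A \subset \GL_d(\Z)$. Fibrewise multiplication by $2$ is a self-covering with iterated monodromy group $\Z^d \rtimes A$. So these groups need not be amenable.
\item The group $G = \Z[1/2] \rtimes_{\times 2} \Z$ is of type FP. Multiplication by $3$ on $\Z[1/2]$ defines a renormalisation with $\IMG(\varphi) = G$. This group is linear over $\Q$, but not over $\Z$.
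\item Let $G = \IF_2[x^{\pm 1},(1+x)^{-1}] \rtimes \Z^2$ be Baumslag's finitely presented metabelian group, where the generators of $\Z^2$ act by $x$ and $1+x$. Multiplication by $1+x+x^2$ on the first factor defines a renormalisation with $\IMG(\varphi) = G$. This group has an infinite torsion subgroup, so it is not linear over $\Q$. Hence finite presentability cannot replace the existence of a finite model in Theorem~\ref{thm:linear}.
\end{enumerate}
\end{examples}

\section{The contraction group}
\noindent This section collects the known structure theory that we need. We fix a renormalisation $\varphi$ of $G$ and let $\hG = \varprojlim G/G_i$ be the profinite completion. The continuous extension of $\varphi$ to $\hG$ is again denoted by $\varphi$. The profinite completion of a subgroup of finite index in $G$ is its closure in $\hG$. Therefore $\varphi$ is injective on $\hG$, and $\varphi^k(\hG)$ is an open subgroup whose preimage in $G$ is $\varphi^k(G)$.

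The first lemma is due to Reid \cite{Rei}. We include the short proof.

\begin{lemma}\label{lem:fitting}
The maps $\varphi^{k!}$ converge pointwise to a continuous idempotent endomorphism $\varepsilon$ of $\hG$. For $N := \ker\varepsilon$ and $D := \varepsilon(\hG)$, we have:
\begin{enumerate}[i)]
\item $\hG = N \rtimes D$, and $\varphi$ restricts to an automorphism of $D$.
\item $\varphi(N)$ is an open subgroup of $N$, and $\varphi^k(x) \to 1$ uniformly for $x \in N$.
\item The preimage of $D$ in $G$ is $I_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
On each finite group $G/G_i$, the sequence $(\varphi^{k!})_k$ is eventually constant and idempotent. This gives $\varepsilon$, which commutes with $\varphi$, and the decomposition $\hG = N \rtimes D$. Moreover, a power of $\varphi$ kills the image of $N$ in $G/G_i$ and is the identity on the image of $D$. This proves the uniform convergence and, by compactness, $\varphi(D) = D$. Hence $\varphi^k(\hG) = \varphi^k(N)D$. So $\varphi(N)$ is open in $N$ and $\bigcap_k \varphi^k(\hG) = D$, which implies iii).
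\end{proof}

\noindent Let $N_\infty$ be the direct limit of $N \stackrel{\varphi}{\longrightarrow} N \stackrel{\varphi}{\longrightarrow} \cdots$, with the first copy of $N$ as a compact open subgroup. The corresponding direct limit for $\hG$ is $N_\infty \rtimes D$, and $\varphi$ extends to an automorphism of this group. The pair $(N_\infty,\varphi)$ is a totally disconnected, locally compact \emph{contraction group}, that is, $\varphi^k(x) \to 1$ for all $x \in N_\infty$. Such groups are described by \cite[Theorems A, B and 3.3]{GW} together with \cite[Theorem 3.5]{Wan}:

\begin{theorem}[Gl\"ockner--Willis, Wang]\label{thm:GW}
There are a finite set of primes $\Sigma$ and a decomposition
\[N_\infty = T_\infty \times \prod_{\ell \in \Sigma} U_\ell\]
into closed, $\varphi$-stable subgroups with the following properties.
\begin{enumerate}[i)]
\item $T_\infty$ is the set of torsion elements of $N_\infty$. It has a finite subnormal series whose factors are of the form $\bigoplus_{k<0} S \times \prod_{k \geq 0} S$ for finite simple groups $S$.
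\item $U_\ell$ is the group of $\Q_\ell$-points of a unipotent algebraic group over $\Q_\ell$.
\end{enumerate}
\end{theorem}

\noindent We write
\[U := \prod_{\ell \in \Sigma} U_\ell, \qquad T := T_\infty \cap N, \qquad N_\ell := U_\ell \cap N.\]

\begin{remark}\label{rem:GW}~
\begin{enumerate}[a)]
\item $T_\infty$ has finite exponent, which we denote by $e$.
\item $U$ is the set of $e$-th powers in $N_\infty$, and $U_\ell = \{x \in U \mid x^{\ell^k} \to 1\}$. Hence $T_\infty$ and all $U_\ell$ are normal in $N_\infty \rtimes D$, and $T$ is normal in $\hG$.
\item If $T_\infty$ is non-trivial, then the lowest term of the series in i) shows that, for some prime $\ell$, it contains $(\Z/\ell\Z)^s$ for every $s$. A high power of $\varphi$ moves any finite subgroup of $N_\infty$ into $N$. So $N$ contains $(\Z/\ell\Z)^s$ for every $s$ as well.
\item Compact subgroups of $U_\ell$ are pro-$\ell$ groups. Therefore every compact subgroup of $U$ is the product of its intersections with the factors $U_\ell$.
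\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:affine}
For each $\ell \in \Sigma$, there are $r \geq 1$, a continuous homomorphism $\rho_\ell: \hG \longrightarrow \GL_r(\Z_\ell)$ and $\Phi_\ell \in \GL_r(\Q_\ell)$ such that
\begin{enumerate}[i)]
\item $\rho_\ell(\varphi(g)) = \Phi_\ell\rho_\ell(g)\Phi_\ell^{-1}$ for all $g \in \hG$,
\item $\rho_\ell$ is injective on $N_\ell$, and
\item $\rho_\ell$ is trivial on the image of $K_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponential map identifies the continuous automorphisms of $U_\ell$ with the automorphisms of its Lie algebra. Hence $U_\ell \rtimes \Aut(U_\ell)$ is the group of $\Q_\ell$-points of a linear algebraic group, and we embed it into some $\GL_r(\Q_\ell)$. For $x \in N$ with component $x_\ell \in U_\ell$ and $d \in D$, put
\[\rho_\ell(xd) := (x_\ell, \operatorname{Ad}(d)|_{U_\ell}) \quad\text{and}\quad \Phi_\ell := (1,\varphi|_{U_\ell}).\]
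By Remark~\ref{rem:GW}~b), this defines a continuous homomorphism, and it satisfies i) and ii). Its image is compact, so it lies in $\GL_r(\Z_\ell)$ after a change of basis.

The closure of the image of $K_\varphi$ is a normal subgroup of $\hG$ contained in $D$. It meets the normal subgroup $N$ trivially and hence commutes with it. An automorphism of $U_\ell$ that fixes the open subgroup $N_\ell$ pointwise is trivial, so iii) follows.
\end{proof}

\section{The action on completed cohomology}
\noindent We now assume that $\varphi$ has a finite model $(C,F)$ of dimension $n$, and determine what this means for $N$. The main tool is the cohomology of the tower of all finite covers, compare \cite{CE}.

Let $\Lambda$ be a finite abelian group with trivial $G$-action. Consider the cochain complex
\[\tC := \bigcup_{i \geq 1} \operatorname{Hom}_{G_i}(C,\Lambda)\]
of all cochains that are invariant under some subgroup of finite index, and denote its cohomology by $\tH^*$. We have $\tH^0 = \Lambda$, and $\tH^b = 0$ unless $0 \leq b \leq n$. The action $(g.c)(x) = c(g^{-1}x)$ of $G$ extends to $\hG$ and makes $\tC$ a complex of discrete $\hG$-modules.

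\begin{remark}\label{rem:spectral}
As $C_b$ is finitely generated and projective, $\tC^b$ is a direct summand of a finite power of the module of continuous functions $\hG \longrightarrow \Lambda$. If $V$ is a closed subgroup of $\hG$, then $\hG \longrightarrow V\backslash\hG$ has a continuous section. So as a $V$-module, the module of continuous functions is coinduced from the trivial group. Thus $\tC^b$ has no higher continuous $V$-cohomology, and its Tate cohomology vanishes if $V$ is finite. Since $\tC$ is bounded, we get convergent hypercohomology spectral sequences
\begin{align}
H^a(V,\tH^b) &\Longrightarrow H^{a+b}(\tC^V) && \text{for closed } V, \label{eq:ss}\\
\widehat{H}^a(V,\tH^b) &\Longrightarrow 0 && \text{for finite } V. \label{eq:tate}
\end{align}
The first one is compatible with corestriction from open subgroups of $V$.
\end{remark}

\begin{proposition}\label{prop:trivial}
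The group $N$ acts trivially on $\tH^*$.
\end{proposition}
\begin{proof}
Let $C^\varphi$ denote the complex $C$ with $G$ acting through $\varphi$. It consists of projective modules because $\varphi$ is injective. So the quasi-isomorphism $F: C \longrightarrow C^\varphi$ is a chain homotopy equivalence over $\Z G$. As $\varphi(G)$ has finite index, the construction of $\tC$ gives the same result for $C^\varphi$ as for $C$. Therefore $F^*c := c \circ F$ induces a bijection of $\tH^b$. We have
\begin{equation}\label{eq:equivariance}
g.(F^*c) = F^*(\varphi(g).c)
\end{equation}
for all $g \in G$ and, by continuity, for all $g \in \hG$.

Let $Y_i$ be the image of $H^b(\operatorname{Hom}_{G_i}(C,\Lambda))$ in $\tH^b$. These groups exhaust $\tH^b$. Each $Y_i$ is finite since $C_b$ is finitely generated over $\Z G_i$, and it is fixed pointwise by the open subgroup $\overline{G_i}$ of $\hG$. From $\varphi(G_i) \subset G_i$ we get $F^*(Y_i) \subset Y_i$. Since $F^*$ is injective on $\tH^b$ and $Y_i$ is finite, we even have $F^*(Y_i) = Y_i$.

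Now let $x \in N$ and $y \in Y_i$. Choose $k$ with $\varphi^k(x) \in \overline{G_i}$ and write $y = (F^*)^k(y')$ with $y' \in Y_i$. Then \eqref{eq:equivariance} gives
\[x.y = (F^*)^k(\varphi^k(x).y') = (F^*)^k(y') = y. \qedhere\]
\end{proof}

\noindent The first half of the next proof is Browder's argument from \cite{Bro}, applied to the complex $\tC$.

\begin{theorem}\label{thm:torsion-free}
Suppose $\varphi$ has a finite model of dimension $n$. Then $T_\infty$ is trivial, so that $N = \prod_{\ell \in \Sigma} N_\ell$ is torsion-free and nilpotent. Moreover, each $N_\ell$ is an $\ell$-adic Lie group of dimension at most $n$.
\end{theorem}
\begin{proof}
Let $V \cong (\Z/\ell\Z)^s$ be a subgroup of $N$, where $\ell$ is any prime. We claim that $s \leq n$. Take $\Lambda = \Z/\ell^s\Z$ and consider the spectral sequence \eqref{eq:tate}. We have
\[E_2^{0,0} = \widehat{H}^0(V,\Lambda) = \Z/\ell^s\Z \quad\text{and}\quad E_\infty^{0,0} = 0.\]
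All differentials leaving this position vanish. The only differentials that can arrive there are
\[d_t: E_t^{-t,t-1} \longrightarrow E_t^{0,0} \quad\text{for } 2 \leq t \leq n+1.\]
The source of $d_t$ is a subquotient of $\widehat{H}^{-t}(V,\tH^{t-1}) = H_{t-1}(V,\tH^{t-1})$. By Proposition~\ref{prop:trivial}, the coefficient module is trivial. The K\"unneth formula and the split universal coefficient sequence show that the homology of $V$ in positive degrees, with any trivial coefficients, is annihilated by $\ell$. As $E_t^{0,0}$ is cyclic, the image of $d_t$ has at most $\ell$ elements. There are $n$ such differentials, so $\ell^s \leq \ell^n$. This proves the claim, and the first assertion follows from Remark~\ref{rem:GW}~c) and d).

For the second assertion, fix $\ell \in \Sigma$, put $d = \dim N_\ell$ and take $\Lambda = \IF_\ell$. Every open subgroup $V$ of $N_\ell$ is a torsion-free analytic pro-$\ell$ group. By theorems of Lazard and Serre, it is a Poincar\'e group of dimension $d$, see \cite{Laz} and \cite[I.4.5]{Ser}. This means that $H^*(V,\IF_\ell)$ is finite, $H^d(V,\IF_\ell) \cong \IF_\ell$, and the cup product into degree $d$ is a perfect pairing. In addition, corestriction from an open subgroup $V'$ of $V$ is an isomorphism in degree $d$. If $V'$ is small enough, then restriction to $V'$ vanishes in positive degrees. By duality, corestriction from $V'$ then vanishes in all degrees below $d$.

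By Proposition~\ref{prop:trivial}, the spectral sequence \eqref{eq:ss} starts with
\[E_2^{a,b}(V) = H^a(V,\IF_\ell) \otimes \tH^b.\]
We show by induction on $t \geq 2$ that there is an open subgroup $V_t$ of $N_\ell$ such that $E_t^{d,0}(V) = E_2^{d,0}(V)$ for all open $V \subset V_t$. Take $V_2 = N_\ell$. Given $V_t$, choose an open subgroup $V_{t+1} \subset V_t$ from which corestriction to $V_t$ vanishes in degrees below $d$. For open $V \subset V_{t+1}$, the corestriction map $E_t(V) \longrightarrow E_t(V_t)$ is then zero at the position $(d-t,t-1)$ and bijective at the position $(d,0)$. As it commutes with $d_t$, the differential arriving at $E_t^{d,0}(V)$ is zero. No non-zero differential leaves the bottom row, so the induction is complete.

For $V = V_{n+2}$ we obtain $E_\infty^{d,0}(V) \neq 0$. Hence $H^d(\tC^V) \neq 0$, which forces $d \leq n$.
\end{proof}

\section{Linearity over the rationals}
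\noindent The matrix entries of the representations $\rho_\ell$ may well be transcendental. In this section, we replace them by algebraic numbers. In general, such a specialisation enlarges the kernel of a representation. Here the kernel is controlled by the restriction to $N_\ell$, and injectivity on $N_\ell$ is an open condition. The following proposition does not require a finite model.

\begin{proposition}\label{prop:rational}
Let $\varphi$ be a renormalisation of $G$. Then there are $r \geq 1$, a homomorphism $\pi: G \longrightarrow \GL_r(\Q)$ and $\Phi \in \GL_r(\Q)$ such that
\begin{enumerate}[i)]
\item $\pi(\varphi(g)) = \Phi\pi(g)\Phi^{-1}$ for all $g \in G$,
\item $\ker\pi$ contains $K_\varphi$, and
\item the image of $\ker\pi$ in $\hG$ is contained in $TD$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\ell \in \Sigma$, and let $\rho_\ell$ and $\Phi_\ell$ be as in Lemma~\ref{lem:affine}. Recall that a continuous representation $\rho$ of $N_\ell$ by matrices over $\Z_\ell$ is analytic. Its differential satisfies
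\begin{equation}\label{eq:log}
d\rho(\log x) = \log\rho(x) \quad\text{whenever } \rho(x) \equiv 1 \bmod \ell^2,
\end{equation}
where the logarithm on the left is that of the unipotent group $U_\ell$. In particular, $\rho$ is injective if and only if $d\rho$ is. Choose $x_1,\dots,x_d \in N_\ell$ whose logarithms form a basis of the Lie algebra and which satisfy $\rho_\ell(x_j) \equiv 1 \bmod \ell^2$. The matrices $\log\rho_\ell(x_j)$ are linearly independent over $\Q_\ell$, and linear independence persists under small perturbations. So by \eqref{eq:log}, there is $k \geq 2$ such that every continuous representation of $N_\ell$ which is congruent to $\rho_\ell$ modulo $\ell^k$ is injective.

Let $S$ be a finite symmetric generating set of $G$. Let $R \subset \Q_\ell$ be the ring generated by the entries of $\Phi_\ell^{\pm 1}$ and of $\rho_\ell(s)$ for $s \in S$. By Lemma~\ref{lem:specialise}, there is a ring homomorphism $\sigma: R \longrightarrow \Q_\ell$ which has its image in a number field and changes each of these entries by an element of $\ell^k\Z_\ell$. Applying $\sigma$ to all entries, we get a representation $\rho'_\ell$ of $G$ over $\Z_\ell$ and an invertible matrix $\Phi'_\ell$, both with entries in this number field. By construction, $\rho'_\ell$ is trivial on $K_\varphi$, and
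\[\rho'_\ell(\varphi(g)) = \Phi'_\ell\,\rho'_\ell(g)\,(\Phi'_\ell)^{-1}\]
holds for $g \in G$. The representation $\rho'_\ell$ extends continuously to $\hG$, and so does this identity. Since $\rho'_\ell \equiv \rho_\ell \bmod \ell^k$ holds on $S$, it holds on $\hG$. Hence $\rho'_\ell$ is injective on $N_\ell$.

Define $\pi$ and $\Phi$ by restricting scalars to $\Q$ and taking the direct sum over $\ell \in \Sigma$. If $\Sigma$ is empty, take them to be trivial. Then i) and ii) hold.

For iii), let $Z \subset \hG$ be the intersection of the kernels of the $\rho'_\ell$. This closed subgroup contains the image of $\ker\pi$. It meets each $U_\ell$ trivially, so $Z \cap U$ is trivial by Remark~\ref{rem:GW}~d). Moreover, $\varphi(Z) \subset Z$ and hence $\varepsilon(Z) \subset Z$. Given $z \in Z$, the element $x := z\varepsilon(z)^{-1}$ thus belongs to $Z \cap N$. Now $x^e \in Z \cap U$ is trivial, so $x \in T$ and $z = x\varepsilon(z) \in TD$.
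\end{proof}

\begin{theorem}\label{thm:linear}
Let $\varphi$ be a renormalisation of $G$ which has a finite model. Then there are a homomorphism $\pi: G \longrightarrow \GL_r(\Q)$ with kernel $K_\varphi$ and a matrix $\Phi \in \GL_r(\Q)$ such that $\pi(\varphi(g)) = \Phi\pi(g)\Phi^{-1}$ for all $g \in G$.

In particular, the iterated monodromy group of every self-covering of a connected finite CW complex is linear over $\Q$.
\end{theorem}
\begin{proof}
Take $\pi$ and $\Phi$ from Proposition~\ref{prop:rational}. By Theorem~\ref{thm:torsion-free}, the group $T$ is trivial. So $\ker\pi$ is contained in the preimage of $D$, which is $I_\varphi$. As $\ker\pi$ is normal and contains $K_\varphi$, it equals $K_\varphi$. The last assertion follows from Example~\ref{ex:models}~(a).
\end{proof}

\noindent Selberg's lemma and the Tits alternative \cite{Tit} now give:

\begin{corollary}
The iterated monodromy group of a self-covering of a connected finite CW complex is virtually torsion-free. It is virtually solvable or contains a non-abelian free group, and its growth is polynomial or exponential.
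\end{corollary}

\noindent Groups of type FP are torsion-free, so for them finiteness of $I_\varphi$ implies that $K_\varphi$ is trivial. In view of Example~\ref{ex:models}~(b), we get:

\begin{corollary}
Every strongly scale-invariant group of type FP embeds into $\GL_r(\Q)$ for some $r$.
\end{corollary}

\section{Virtual nilpotency}
\noindent We now turn to the question of Nekrashevych and Pete. For solvable subgroups of $\GL_r(\Q)$, it can be decided by counting fixed points. This case is covered by \cite{DP}, see also \cite{Der}. Since our endomorphisms are given by conjugation, there is a short direct argument, which also yields information when $I_\varphi$ is infinite.

\begin{lemma}\label{lem:fixed}
Let $\psi$ be an endomorphism of a group $\Gamma$ with finitely many fixed points. Let $A$ be a normal subgroup which is torsion-free abelian of finite rank and satisfies $\psi(A) \subset A$. Then $\psi$ has finitely many fixed points on $\Gamma/A$.
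\end{lemma}
\begin{proof}
We write $A$ additively. The kernel of $\psi - 1$ on $A$ is finite, hence zero. So $\psi-1$ satisfies an integral polynomial with non-zero constant term $c$. Then $cA \subset (\psi-1)A$, and $A/(\psi-1)A$ is finite because $A$ has finite rank.

If $gA$ is fixed by $\psi$, let $\delta(g) := g^{-1}\psi(g) \in A$. For $a \in A$ we have $\delta(ga) = \delta(g) + (\psi-1)a$. So $\delta$ induces a map from the fixed points in $\Gamma/A$ to $A/(\psi-1)A$. If $gA$ and $hA$ have the same image, we can choose the representative $h$ so that $\delta(g) = \delta(h)$. This says that $hg^{-1}$ is fixed by $\psi$. Hence the induced map has finite fibres.
\end{proof}

\begin{proposition}\label{prop:solvable-linear}
Let $\Gamma \subset \GL_r(\Q)$ be virtually solvable, and let $\Phi \in \GL_r(\Q)$ be such that $\psi(g) := \Phi g\Phi^{-1}$ maps $\Gamma$ into itself.
\begin{enumerate}[i)]
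\item $\Gamma$ has a unipotent normal subgroup $\Gamma_1$ such that $\Gamma/\Gamma_1$ is virtually abelian and $\Gamma = \Gamma_1\psi^k(\Gamma)$ for all $k$.
\item If $\bigcap_k\psi^k(\Gamma)$ is finite, then $\Gamma_1$ has finite index in $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathbf{G}$ be the Zariski closure of $\Gamma$ in $\GL_r(\C)$. The subgroup $\Phi\mathbf{G}\Phi^{-1}$ of $\mathbf{G}$ has the same dimension and the same number of components as $\mathbf{G}$, so $\Phi$ normalises $\mathbf{G}$. The identity component $\mathbf{G}^\circ$ is solvable. By the Lie--Kolchin theorem, its composition factors on $\C^r$ are characters. Their common kernel is the unipotent radical $\mathbf{H}$, which is defined over $\Q$. Conjugation by $\Phi$ permutes these characters. Hence there is $a \geq 1$ such that conjugation by $\Phi^a$ is trivial on $\mathbf{G}^\circ/\mathbf{H}$.

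Put $\Gamma^\circ := \Gamma \cap \mathbf{G}^\circ$ and $\Gamma_1 := \Gamma \cap \mathbf{H}$. Then $\Gamma^\circ/\Gamma_1$ is abelian, and $\psi^a$ is the identity on it. On the finite group $\Gamma/\Gamma^\circ$, the map $\psi$ is injective and thus bijective. So $\psi$ is surjective on $\Gamma/\Gamma_1$, which proves i).

For ii), note that the fixed points of $\psi^a$ lie in $\bigcap_k\psi^k(\Gamma)$, so there are only finitely many. Let $\mathbf{H} = \mathbf{H}_1 \supset \mathbf{H}_2 \supset \dots$ be the lower central series and put $\Gamma_j := \Gamma \cap \mathbf{H}_j$. These are $\psi$-invariant normal subgroups of $\Gamma$, and $\Gamma_j$ is trivial for large $j$. Each quotient $\Gamma_j/\Gamma_{j+1}$ embeds into a finite dimensional $\Q$-vector space. Applying Lemma~\ref{lem:fixed} repeatedly, we see that $\psi^a$ has finitely many fixed points on $\Gamma/\Gamma_1$. But it fixes every element of $\Gamma^\circ/\Gamma_1$. Hence $\Gamma/\Gamma_1$ is finite.
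\end{proof}

\begin{theorem}\label{thm:nilpotent}
Let $\varphi$ be a renormalisation of $G$ which has a finite model. Suppose that $G$ has no non-abelian free subgroup.
\begin{enumerate}[i)]
\item $\IMG(\varphi)$ has a torsion-free nilpotent normal subgroup of finite rank, with virtually abelian quotient, which acts transitively on $G/\varphi^k(G)$ for every $k$.
\item If $I_\varphi$ is finite, then $G$ is virtually nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi$ and $\Phi$ be as in Theorem~\ref{thm:linear}. The group $\Gamma := \pi(G) \cong \IMG(\varphi)$ has no non-abelian free subgroup, since such a subgroup would lift to $G$. By the Tits alternative, $\Gamma$ is virtually solvable, so Proposition~\ref{prop:solvable-linear} applies. As $K_\varphi \subset \varphi^k(G)$, the preimage of $\psi^k(\Gamma)$ in $G$ is $\varphi^k(G)$. This gives i).

It also shows that $\bigcap_k \psi^k(\Gamma) = \pi(I_\varphi)$. If $I_\varphi$ is finite, then $\Gamma$ is therefore virtually nilpotent, and $K_\varphi$ is finite. The centraliser of $K_\varphi$ in $G$ has finite index and is a central extension of a subgroup of $\Gamma$. So $G$ is virtually nilpotent.
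\end{proof}

\begin{corollary}\label{cor:manifold}
Let $M$ be a compact connected manifold whose fundamental group is amenable or, more generally, has no non-abelian free subgroup. Suppose a self-covering of $M$ induces a renormalisation $\varphi$ for which $I_\varphi$ is finite. Then $\pi_1(M)$ is virtually nilpotent. If $M$ is closed and aspherical, then it is homotopy equivalent to an infra-nilmanifold, and it is homeomorphic to one if $\dim M \neq 3,4$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:nilpotent} and Example~\ref{ex:models}~(a). If $M$ is aspherical, then $\pi_1(M)$ is also torsion-free, so it is the fundamental group of an infra-nilmanifold, see \cite{Dek}. The last claim is then the main theorem of \cite{FH}.
\end{proof}

\begin{remark}
For an expanding map, $I_\varphi$ is trivial and $\pi_1(M)$ has polynomial growth, which excludes free subgroups, see \cite{Shu,Fra}. So Corollary~\ref{cor:manifold} contains Gromov's result that $\pi_1(M)$ is virtually nilpotent in this case. Its proof does not use the theorem on groups of polynomial growth.
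\end{remark}

\noindent For torsion-free solvable groups, no finite model is needed. We do not show that $T$ is trivial in this case. Instead, we show directly that the representation $\pi$ is faithful.

\begin{theorem}\label{thm:solvable}
Let $G$ be a finitely generated group which has a torsion-free solvable subgroup of finite index. If $G$ admits a renormalisation $\varphi$ for which $I_\varphi$ is finite, then $G$ is virtually nilpotent.
\end{theorem}
\begin{proof}
Replacing $G$ by a suitable $G_i$ as in Remark~\ref{rem:Gi}, we may assume that $G$ is torsion-free and solvable. Then $I_\varphi$ is trivial. So $G$ embeds into $\hG$ and meets $D$ trivially. Let $\pi$ be as in Proposition~\ref{prop:rational}. By Proposition~\ref{prop:solvable-linear}~ii), it suffices to show that $\pi$ is injective.

Assume that it is not, and let $B$ be the last non-trivial term of the derived series of $\ker\pi$. Then $B$ is an abelian normal subgroup of $G$, so its closure $\overline{B}$ is an abelian normal subgroup of $\hG$. Let $b \in B$. For $x \in T$, the commutator $c := bxb^{-1}x^{-1}$ lies in $\overline{B} \cap T$. Hence $c$ commutes with $b$ and satisfies $c^e = 1$. We get
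\[b^exb^{-e} = c^ex = x,\]
so $b^e$ centralises $T$. By Proposition~\ref{prop:rational}~iii), we can write $b^e = xd$ with $x \in T$ and $d \in D$. Since $x$ commutes with $b^e$, we have
\[d^e = (x^{-1}b^e)^e = b^{e^2}.\]
Thus $b^{e^2} \in G \cap D$ is trivial. As $G$ is torsion-free, this gives $b = 1$. So $B$ is trivial, which is a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether Theorem~\ref{thm:nilpotent}~ii) holds for groups with non-abelian free subgroups. By Theorem~\ref{thm:linear}, a counterexample would yield a finitely generated, not virtually solvable subgroup $\Gamma$ of $\GL_r(\Q)$ and a rational matrix $\Phi$ such that $\Phi\Gamma\Phi^{-1}$ is a subgroup of finite index in $\Gamma$ and $\bigcap_{k \geq 0} \Phi^k\Gamma\Phi^{-k}$ is finite.
\end{remark}

\section{Consequences for the associated C*-algebras}
\noindent We close by applying our results to the setting of \cite{Sta}. An \emph{irreversible algebraic dynamical system} $(G,P,\theta)$ is an action $\theta$ of a countably generated free abelian monoid $P$ on a countably infinite group $G$ by injective endomorphisms, such that $\theta_p(G) \cap \theta_q(G) = \theta_{pq}(G)$ holds exactly for relatively prime $p$ and $q$. It is \emph{of finite type} if all $\theta_p(G)$ have finite index, and \emph{minimal} if their intersection is trivial.

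Suppose that $(G,P,\theta)$ is minimal and of finite type, and that $G$ and $P$ are finitely generated. Let $p$ be the product of the generators of $P$. Its powers are cofinal in $P$, so $\varphi := \theta_p$ is a renormalisation with trivial $I_\varphi$. We need the following facts about the universal C*-algebra $\CO[G,P,\theta]$ from \cite[Definition 3.1]{Sta}:
\begin{enumerate}[a)]
\item It contains the full crossed product $\CF = C(G_\theta) \rtimes G$, where $G_\theta = \varprojlim G/\varphi^k(G)$, see \cite[Lemma 3.7 and Corollary 3.19]{Sta}.
\item It has a unital representation on $\ell^2(G)$ in which $G$ acts by the left regular representation, see \cite[Proposition 3.2]{Sta}.
\item It is a unital UCT Kirchberg algebra if the action of $G$ on $G_\theta$ is amenable, see \cite[Corollary 3.28]{Sta}.
\end{enumerate}

\begin{theorem}
In this situation, suppose that $\varphi$ has a finite model. This holds, for instance, if $G$ is of type FP or if $\varphi$ is induced by a self-covering of a finite complex. Then the following are equivalent:
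\begin{enumerate}[(i)]
\item $G$ is virtually nilpotent.
\item The action of $G$ on $G_\theta$ is amenable.
\item $\CO[G,P,\theta]$ is a unital UCT Kirchberg algebra.
\item $\CO[G,P,\theta]$ is simple.
\item $\CO[G,P,\theta]$ is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
Virtually nilpotent groups are amenable, so (i) implies (ii). By c), (ii) implies (iii), and (iii) implies both (iv) and (v). It remains to show that (iv) and (v) fail if $G$ is not virtually nilpotent. In this case, $G$ contains a free group $F_2$ of rank two by Theorem~\ref{thm:nilpotent}.

The normalised counting measures on the sets $G/\varphi^k(G)$ define an invariant probability measure $\mu$ on $G_\theta$. Given a unitary representation of $G$ on $\mathcal{H}$, we get a covariant representation on $L^2(G_\theta,\mu) \otimes \mathcal{H}$ with the diagonal action of $G$. It contains the given representation on the subspace $1 \otimes \mathcal{H}$. So the full group C*-algebra $C^*(G)$ embeds into $\CF$, and a) yields
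\[C^*(F_2) \subset C^*(G) \subset \CO[G,P,\theta].\]
The algebra $C^*(F_2)$ is not exact, and exactness passes to subalgebras, see \cite{BO}. Hence (v) fails. Since $G$ is not amenable, the regular representation is not faithful on $C^*(G)$. So the representation from b) has a non-zero kernel, and (iv) fails as well.
\end{proof}

\appendix
\section{Algebraic specialisations}
\noindent This appendix contains the standard approximation result that was used in the proof of Proposition~\ref{prop:rational}.

\begin{lemma}\label{lem:specialise}
Let $R = \Z[y_1,\dots,y_s]$ be a finitely generated subring of $\Q_\ell$ and $k \geq 1$. Then there is a ring homomorphism $\sigma: R \longrightarrow \Q_\ell$ whose image lies in a number field and which satisfies $\sigma(y_j) - y_j \in \ell^k\Z_\ell$ for all $j$.
\end{lemma}
\begin{proof}
Write the field of fractions of $R$ as $\Q(x)(w)$, where $x = (x_1,\dots,x_a)$ is a transcendence basis and $w$ is algebraic over $\Q(x)$ with monic minimal polynomial $h(x,W)$. Choose a non-zero $b \in \Q[x]$ such that $h$ has coefficients in $\Q[x,b^{-1}]$ and $R$ is contained in
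\[R' := \Q[x,b^{-1}][w] \cong \Q[x,b^{-1}][W]/(h).\]
The root $w$ of $h(x,W)$ is simple. So if $x' \in \Q^a$ is sufficiently close to $x$ in $\Q_\ell^a$, then $b(x') \neq 0$, and Hensel's lemma provides a root $w' \in \Q_\ell$ of $h(x',W)$ which tends to $w$ as $x'$ tends to $x$. The assignment $x \mapsto x'$, $w \mapsto w'$ defines a homomorphism $\sigma$ from $R'$ to the number field $\Q(w') \subset \Q_\ell$. Each $y_j$ is a polynomial in $x$, $b(x)^{-1}$ and $w$ with rational coefficients. Hence $\sigma(y_j)$ tends to $y_j$ as $x'$ tends to $x$.
\end{proof}

\end{document}
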